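\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\N{\mathscr{S}}
\def\Y{\mathcal{Y}}
\def\E{\mathcal{E}}
\def\U{\mathcal{U}}
\def\g{\mathfrak{g}}
\def\gh{\hat{\mathfrak{g}}}
\def\ta{\mathfrak{t}}
\def\vac{\boldsymbol{1}}
\def\om{\omega}
\def\be{\beta}
\def\ze{\zeta}
\def\d{\partial}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Ker{Ker}
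\DeclareMathOperator\Li{Li}

\begin{document}

\title[Logarithmic Vertex Algebras with Non-abelian Braiding]{Logarithmic Vertex Algebras\\ with Non-abelian Braiding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borcherds identity and the Existence Theorem for logarithmic vertex algebras are known when the components of the braiding map commute. We prove both for braiding maps that satisfy only the infinitesimal braid relation, under local finiteness and a non-resonance condition which is automatic in the commuting case. Products of fields then involve polylogarithms. We also obtain an equivalence with a category of ordinary vertex algebras containing affine currents. As an application, we show that the Gurarie--Ludwig logarithmic vertex algebra, as previously defined, collapses for all but one value of its parameter. We find the missing term in its operator product expansion and construct the corrected algebra, with a Poincar\'e--Birkhoff--Witt basis, for every value of the parameter.
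\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The fields of a vertex algebra \cite{Bo,K} have only poles in their operator product expansions (OPEs). Generalized vertex algebras \cite{DL} allow non-integral powers, and the \emph{logarithmic vertex algebras} (logVAs) of Bakalov and Villarreal \cite{BV1} allow logarithms. The logarithms in a logVA $V$ are controlled by a symmetric locally nilpotent operator $\N\in\End(V)\otimes\End(V)$, the \emph{braiding map}, which is required to satisfy
\begin{equation}\label{abelian}
[\N_{12},\N_{23}]=[\N_{13},\N_{23}]=[\N_{12},\N_{13}]=0\,.
\end{equation}
The main results of \cite{BV1} are a Borcherds identity for the products $\mu_{(n)}\colon V\otimes V\to V$ (Theorem 3.26 there) and an Existence Theorem (Theorems 2.29 and 3.2 there). The same authors related logVAs to non-local Poisson vertex algebras in \cite{BV2}. In \cite{BV3} they extended both theorems to braiding maps that need not be nilpotent but have locally finite components.

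All three papers assume \eqref{abelian}. This excludes fields whose products contain dilogarithms, such as those of Aldi and Heluani \cite{AH}; an extension to polylogarithms is suggested in the introduction of \cite{BV1}. In this paper, we replace \eqref{abelian} with the \emph{infinitesimal braid relation}
\begin{equation}\label{braid}
[\N_{12},\N_{13}+\N_{23}]=0\,.
\end{equation}
The components of $\N$ then span a Lie superalgebra $\g$ with a non-degenerate invariant form, and \eqref{abelian} is the case of abelian $\g$.

Our first result is the \emph{Borcherds identity} in this generality. For two operators $A$ and $B$, define binomial coefficients by $\binom{B}{0}_{\!A}=I$ and
\begin{equation}\label{binom}
(j+\ad A)\binom{B}{j}_{\!A}=\binom{B}{j-1}_{\!A}B-(j-1+\ad A)\binom{B}{j-1}_{\!A}\,,\qquad j\ge1\,.
\end{equation}
They are the usual ones when $A$ and $B$ commute. In general one needs $j+\ad A$ to be invertible, and this is our non-resonance condition (Definition \ref{dnonres}). In the locality axiom, we replace the factor $(1-z_2/z_1)^{\N_{12}}$ with the generating series of these coefficients, which solves a Knizhnik--Zamolodchikov equation. Theorem \ref{tbor} states that, given the other axioms, locality is equivalent to the identities
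\begin{equation}\label{borcherds}
\begin{split}
\sum_{j\in\ZZ_+}&(-1)^{j}\mu_{(m+n-j)}(I\otimes\mu_{(k+j)})\binom{n+\N_{12}}{j}_{\!\N_{23}}\\
&-\sum_{j\in\ZZ_+}(-1)^{n+j}\mu_{(n+k-j)}(I\otimes\mu_{(m+j)})\binom{n+\N_{12}}{j}_{\!\N_{23}}P_{12}\\
&=\sum_{j\in\ZZ_+}\mu_{(m+k-j)}(\mu_{(n+j)}\otimes I)\binom{m+\N_{13}}{j}_{\!\N_{12}}
\end{split}
\end{equation}
for $k,m,n\in\ZZ$, where $P_{12}$ transposes the first two factors of $V^{\otimes3}$. This contains the Borcherds identity of \cite{BV1}, and its proof also gives that of \cite{BV3} (Remark \ref{rphase}). The example in Section \ref{sdilog} shows that the generalization is strict.

Our second result is the \emph{Existence Theorem} for non-abelian $\g$ (Theorem \ref{texist}). Together with it we prove a structure theorem (Theorem \ref{tequiv}): the logVAs in question are exactly the vacuum spaces of affine $\g$-currents in ordinary vertex algebras, and this correspondence is an equivalence of categories. As far as we know, the latter is new already for the logVAs of \cite{BV1}.

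These two theorems assume that $\g$ acts locally finitely and that a condition on Casimir eigenvalues holds. The eigenvalue condition is automatic for nilpotent $\g$, in particular under \eqref{abelian}, and for a simple Lie algebra $\g$ at an irrational level. Local finiteness holds in all examples of \cite{BV1} and is part of the definition in \cite{BV3}. It is not assumed in the Existence Theorem of \cite{BV1}, however, and we do not treat existence without it. Our Borcherds identity does not need it.

Our third result concerns the theory of Gurarie and Ludwig \cite{GL} at central charge $0$. It depends on a parameter $\be$, and in \cite[Section 4.4]{BV1} it is presented by generators and relations as a logVA, without a proof that the result is nonzero. We show that this logVA is zero unless $\be\in\{0,45/8\}$; in particular, it vanishes at the values $5/6$ and $-5/8$ singled out in \cite{GL}. The reason is that the logarithmic partner $\ell$ of the conformal vector $\om$ has to satisfy
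\[
\mu_{(1)}(\ell\otimes\ell)=\ell+\Bigl(\frac{15}8-\frac\be3\Bigr)\om\,,
\]
whereas the last term is absent in \cite{GL,BV1}. With this term included, we construct for every $\be$ a logVA with a Poincar\'e--Birkhoff--Witt (PBW) basis (Theorem \ref{tgl}). Under our equivalence it corresponds to the principal $W$-algebra of $\mathfrak{psl}(2|2)$ at level $\mathsf k$, where $\be=\frac32-6\mathsf k^2$. The OPEs of this $W$-algebra were computed by Fehily, Raymond and Ridout \cite{FRR}.

Several of our tools are classical. The generating series of \eqref{binom} is Drinfeld's normalized solution \cite{Dr} of the equation of \cite{KZ}, and its expansion in polylogarithms is well known (cf.\ \cite{LM}). Associativity is deduced from locality and skew-symmetry as for ordinary vertex algebras (cf.\ \cite{FHL,BV1}). Our treatment of induced modules and primary fields follows \cite{TK,KL}. For abelian $\g$ acting semisimply, the passage to vacuum spaces goes back to \cite{LW,DL}, and results of the type of Theorem \ref{tequiv} are found in \cite{Li,Mo}. Non-abelian monodromy has also been studied by analytic and categorical methods; see Huang's Jacobi identity for intertwining operator algebras \cite{H} and the gluing theorem of \cite{CKM}.

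Section \ref{s2} deals with braiding maps and their binomial coefficients. Section \ref{s3} contains the definition of a logVA and the proof of \eqref{borcherds}. The Existence Theorem and the equivalence of categories are proved in Section \ref{s4}, and the examples are in Section \ref{s5}.

All vector spaces are superspaces over $\CC$. In Sections \ref{s2}--\ref{s4}, formulas involving elements are written for even elements and extended by the usual sign rule. We write $I$ for the identity operator, $\U$ for universal enveloping algebras, $\ZZ_+=\{0,1,2,\dots\}$, and $z_{12}=z_1-z_2$.

\section{Non-abelian braiding maps}\label{s2}

Here we introduce non-resonant braiding maps, construct their binomial coefficients, and describe the examples that come from Lie superalgebras.

\subsection{Non-resonance}

Let $P$ be the signed transposition on $V\otimes V$, and let $P_{12}=P\otimes I$, $P_{23}=I\otimes P$. For an even operator $\N$ on $V\otimes V$, put $\N_{12}=\N\otimes I$, $\N_{23}=I\otimes\N$ and $\N_{13}=P_{23}\N_{12}P_{23}$.

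\begin{definition}
A \emph{braiding map} on $V$ is an even operator $\N$ on $V\otimes V$ that commutes with $P$ and satisfies \eqref{braid}. It is \emph{abelian} if it satisfies \eqref{abelian}.
\end{definition}

Permuting the factors in \eqref{braid}, we see that $\N_{12}+\N_{13}+\N_{23}$ commutes with each $\N_{ij}$. By a \emph{block} we mean a finite-dimensional subspace $D\subset V^{\otimes3}$ invariant under the three operators $\N_{ij}$. Let $\ta_D\subset\End(D)$ be the unital algebra that they generate.

\begin{definition}\label{dnonres}
A braiding map $\N$ is \emph{non-resonant} if $V^{\otimes3}$ is a sum of blocks $D$ such that $j+\ad\N_{23}$ is invertible on $\ta_D$ for all integers $j\ge1$.
\end{definition}

The condition on $D$ passes to the sum of two blocks, since $\ta_{D+D'}$ embeds in $\ta_D\times\ta_{D'}$. It passes to smaller blocks, whose algebras are quotients of $\ta_D$. Hence, for non-resonant $\N$, every vector lies in a block and every block satisfies the condition. By symmetry, the condition also holds with $\N_{12}$ or $\N_{13}$ in place of $\N_{23}$.

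An abelian braiding map that is locally finite on $V\otimes V$ is non-resonant, because commuting locally finite operators are jointly locally finite and $\ta_D$ is commutative. This applies to the braiding map of every logVA in \cite{BV1,BV3}.

\subsection{Binomial coefficients}

Let $\ta$ be a finite-dimensional associative algebra, and let $A\in\ta$ be such that $j+\ad A$ is invertible for all $j\ge1$. For $B\in\ta$, define $\binom Bj_{\!A}$ by \eqref{binom} and set
\[
G(A,B;x)=\sum_{j\in\ZZ_+}G_jx^j\,,\qquad G_j=(-1)^j\binom Bj_{\!A}\,.
\]
Then \eqref{binom} says that $G=G(A,B;x)$ is the unique solution in $I+x\ta[\![x]\!]$ of
\begin{equation}\label{kz}
x\d_xG+[A,G]=\frac{x}{x-1}\,GB\,.
\end{equation}
In terms of coefficients, \eqref{kz} reads
\begin{equation}\label{kzrec}
(j+\ad A)G_j=-(G_0+\dots+G_{j-1})B\,,\qquad j\ge1\,.
\end{equation}

\begin{lemma}\label{lG}
The series $G$ has the following properties.
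\begin{enumerate}
\item $G(A,n+B;x)=(1-x)^nG(A,B;x)$ for $n\in\ZZ$.
\item If $[A,B]=0$, then $G(A,B;x)=(1-x)^B$.
\item If $A+B+B'$ is central in $\ta$, then
\[
(1-x)^{-B-B'}G(A,B';x)=G\Bigl(A,B;\frac{x}{x-1}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), the right-hand side solves the equation that defines the left-hand side. For (3), let $K=B+B'$ and $H=(1-x)^{-K}G(A,B';x)$. Since $[A,K]=0$, equation \eqref{kz} gives
\[
(1-x)x\d_xH=xKH-(1-x)[A,H]-xHB'\,.
\]
As $[A,H]=HK-KH$, we obtain $(1-x)x\d_xH+[A,H]=xHB$. For $y=x/(x-1)$ we have $y\d_y=(1-x)x\d_x$ and $x=y/(y-1)$, so this is the equation defining $G(A,B;y)$.
\end{proof}

\begin{remark}
If $\ad A$ is nilpotent, expanding $(j+\ad A)^{-1}$ in \eqref{kzrec} gives
\[
G(A,B;x)=I+\sum_{r\ge1}\;\sum_{s_1,\dots,s_r\ge1}(-1)^{s_1+\dots+s_r}\Li_{s_1,\dots,s_r}(x)\,w_{s_1,\dots,s_r}\,.
\]
Here $w_\emptyset=I$, $w_{s_1,\dots,s_r}=(\ad A)^{s_1-1}(w_{s_2,\dots,s_r}B)$, and
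\[
\Li_{s_1,\dots,s_r}(x)=\sum_{j_1>\dots>j_r\ge1}\frac{x^{j_1}}{j_1^{s_1}\cdots j_r^{s_r}}
\]
are the multiple polylogarithms.
\end{remark}

Now let $\N$ be non-resonant, let $A$ be one of the $\N_{ij}$, and let $B$ be a polynomial in them. The coefficients $\binom Bj_{\!A}$ are defined on each block, and by uniqueness they are compatible with restriction to smaller blocks. They are therefore operators on $V^{\otimes3}$, and they preserve every subspace invariant under all $\N_{ij}$. Again by uniqueness, conjugating $\binom Bj_{\!A}$ by a permutation of the factors amounts to conjugating $A$ and $B$.

\subsection{Braiding maps from Lie superalgebras}\label{slie}

Let $\g$ be a finite-dimensional Lie superalgebra with a non-degenerate even supersymmetric invariant form $(\cdot|\cdot)$. Choose bases $\{\phi_i\}$, $\{\phi^i\}$ such that $\sum_i(u|\phi_i)\phi^i=u$ for all $u\in\g$, and let
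\[
\Omega=\sum_i\phi_i\otimes\phi^i\,,\qquad C=\frac12\sum_i\phi_i\phi^i\in\U(\g)\,.
\]
The element $C$ is central and acts on a tensor product as $C\otimes I+I\otimes C+\Omega$. The tensor $\Omega$ is symmetric and invariant, so it defines a braiding map on every $\g$-module.

Every braiding map $\N\in\End(V)\otimes\End(V)$ arises in this way. Indeed, write $\N=\sum_i\phi_i\otimes\phi^i$, where each of the families $\{\phi_i\}$, $\{\phi^i\}$ of \emph{components} is linearly independent. By symmetry, both span the same space $\g$. Relation \eqref{braid} says that $\N$ commutes with $u\otimes I+I\otimes u$ for all $u\in\g$. Hence $\sum_i[u,\phi_i]\otimes\phi^i\in\g\otimes\End(V)$, so $\g$ is closed under the bracket. The form inverse to the invariant tensor $\N$ is invariant.

\begin{definition}
A $\g$-module $M$ satisfies \emph{condition} (G) if it is a sum of finite-dimensional submodules and, for every $r\in\ZZ_+$, the operator $C-I\otimes C$ on $\g^{\otimes r}\otimes M$ has no positive integer eigenvalue. A $\g$-module $V$ is \emph{generic} if both $V$ and $V\otimes V$ satisfy (G).
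\end{definition}

Both properties pass to submodules. In the following two cases, every locally finite $\g$-module is generic.
\begin{enumerate}
\item $\g$ is nilpotent, for instance abelian. Then $\g$ acts nilpotently on $\g^{\otimes r}$, so $C-I\otimes C=C\otimes I+\Omega$ is nilpotent.
\item $\g$ is a simple Lie algebra and $(\cdot|\cdot)$ is $s$ times the Killing form, with $s\notin\mathbb Q$. Then all the eigenvalues lie in $s^{-1}\mathbb Q$.
\end{enumerate}

Given finite-dimensional $\g$-modules $M_1,M_2,M_3$, put $M=M_2\otimes M_3$ and $D=M_1\otimes M$. Let $\E_D\subset\End(D)$ be the image of the algebra of invariants $(\U(\g)\otimes\End M)^\g$. It contains $\ta_D$, and also the operator $C_{23}=I\otimes C$, where $C$ acts on $M$.

\begin{lemma}\label{lgeneric}
The braiding map $\N=\Omega$ on a generic module $V$ is non-resonant. Moreover, for finite-dimensional submodules $M_1,M_2,M_3\subset V$, the coefficients of $G(\N_{23},\N_{12};x)$ on $D$ are the only elements $G_j\in\E_D$ with
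\begin{equation}\label{kzC}
G_0=I\,,\qquad (j+\ad C_{23})G_j=-(G_0+\dots+G_{j-1})\N_{12}\,.
\end{equation}
\end{lemma}

\begin{proof}
Under the adjoint action, $\U(\g)$ is the direct sum of the symmetric powers $E=S^r\g\subset\g^{\otimes r}$. An element of $(E\otimes\End M)^\g$ is a $\g$-homomorphism $q\colon M\to E\otimes M$, and $j+\ad C_{23}$ sends it to
\[
jq+(I\otimes C)q-qC=\bigl(j-(C-I\otimes C)\bigr)q\,.
\]
By (G) for $M$, this map is bijective when $j\ge1$. Thus $j+\ad C_{23}$ is surjective, and hence bijective, on the finite-dimensional algebra $\E_D$. Finally, $C_{23}-\N_{23}$ is the sum of the operators $C$ on $M_2$ and on $M_3$, which commute with $\ta_D$. So $\ad C_{23}=\ad\N_{23}$ on $\ta_D$. This proves non-resonance, and the second claim follows from \eqref{kzrec}.
\end{proof}

\section{Logarithmic vertex algebras}\label{s3}

In this section, $\N$ is any non-resonant braiding map on $V$. We define logVAs with braiding map $\N$ and prove skew-symmetry, associativity and the Borcherds identity.

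\subsection{The definition}

Given an even linear map
\[
X(z)=\sum_{n\in\ZZ}\mu_{(n)}z^{-n-1}\colon V\otimes V\to V(\!(z)\!)\,,
\]
we write $X(a,z)b=X(z)(a\otimes b)$ and $a_{(n)}b=\mu_{(n)}(a\otimes b)$; the latter is $a_{(n+\N)}b$ in \cite{BV1}. Define
\begin{equation}\label{F}
F(z_1,z_2)=X(z_1)\,(I\otimes X(z_2))\,G(\N_{23},\N_{12};z_2/z_1)\,.
\end{equation}
Since the coefficients of $G$ preserve blocks, $F(z_1,z_2)$ is a well-defined map $V^{\otimes3}\to V(\!(z_1)\!)(\!(z_2)\!)$.

\begin{definition}\label{dlogva}
A \emph{logarithmic vertex algebra} is a superspace $V$ with a non-resonant braiding map $\N$, an even vector $\vac$, an even operator $T$ and a map $X(z)$ as above, such that:

\smallskip
(\emph{vacuum})\; $X(\vac,z)=I$, \; $X(a,z)\vac\in a+zV[\![z]\!]$, \; $T\vac=0$.

\smallskip
(\emph{covariance})\; $TX(z)-X(z)(I\otimes T)=\d_zX(z)-z^{-1}X(z)\N$.

\smallskip
(\emph{hexagon})\; $\N(X(z)\otimes I)=(X(z)\otimes I)(\N_{13}+\N_{23})$.

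\smallskip
(\emph{locality})\; For every $v\in V^{\otimes3}$ there is $N\in\ZZ_+$ with
\begin{equation}\label{loc}
z_{12}^N\,F(z_1,z_2)v=z_{12}^N\,F(z_2,z_1)P_{12}v\,.
\end{equation}
\end{definition}

When $\N$ is locally nilpotent, the logarithmic fields of $V$ are given by $Y(z)=X(z)e^{-\ze\N}$, where $\ze$ stands for $\log z$.

\begin{remark}\label{rcompare}
Suppose that $\N\in\End(V)\otimes\End(V)$ is abelian and locally nilpotent. The fields of a logVA in the sense of \cite{BV1} have the form $X(z)e^{-\ze\N}$ by \cite[Proposition 3.7]{BV1}. For fields of this form, our first three axioms are equivalent to those of \cite{BV1} with the same names; one direction is obtained by setting $\ze=0$, and the other from Lemma \ref{lbasic} below. By Lemma \ref{lG}(2) and the hexagon axiom, the locality axiom of \cite{BV1} is \eqref{loc} for
\[
v=e^{-\ze_1\N_{13}-\ze_2\N_{23}}(a\otimes b\otimes c)\,,
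\]
with $N$ independent of $c$. Hence every logVA of \cite{BV1} satisfies Definition \ref{dlogva}. When the components of $\N$ are locally finite, the converse follows from Corollary \ref{cuniform}.
\end{remark}

\subsection{Skew-symmetry and associativity}

\begin{lemma}\label{lbasic}
In a logVA, $\N(\vac\otimes a)=\N(a\otimes\vac)=0$ and $X(a,z)\vac=e^{zT}a$. The map $\N$ commutes with $T\otimes I$ and $I\otimes T$, and
\begin{align}
\N(I\otimes X(z))&=(I\otimes X(z))(\N_{12}+\N_{13})\,,\label{hex2}\\
X(z_1)(I\otimes e^{z_2T})&=e^{z_2T}X(z_1-z_2)\,(1-z_2/z_1)^{-\N}\,,\label{conj}
\end{align}
where \eqref{conj} is expanded in non-negative powers of $z_2$.
\end{lemma}

\begin{proof}
The constant term of the hexagon axiom on $\vac\otimes\vac\otimes a$ is $\N(\vac\otimes a)=2\N(\vac\otimes a)$. So $\N(\vac\otimes a)=0$, and $\N(a\otimes\vac)=0$ by symmetry. Covariance on $a\otimes\vac$ now gives $X(a,z)\vac=e^{zT}a$. The hexagon axiom on $a\otimes\vac\otimes b$ then says that $\N$ commutes with $e^{zT}\otimes I$. The statement about $I\otimes T$ and identity \eqref{hex2} follow from the symmetry of $\N$.

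Let $R=e^{-z_2T}X(z_1)(I\otimes e^{z_2T})$. By covariance, $(\d_{z_1}+\d_{z_2})R=z_1^{-1}R\N$. The series $X(z_1-z_2)(1-z_2/z_1)^{-\N}$ satisfies the same equation and agrees with $R$ at $z_2=0$. This proves \eqref{conj}.
\end{proof}

\begin{proposition}[Skew-symmetry]\label{pskew}
In every logVA, $X(z)=e^{zT}X(-z)P$.
\end{proposition}

\begin{proof}
On $V\otimes V\otimes\vac$ we have $\N_{13}=\N_{23}=0$, so $G(\N_{23},\N_{12};x)=(1-x)^{\N_{12}}$ there. By \eqref{conj},
\[
F(z_1,z_2)(a\otimes b\otimes\vac)=e^{z_2T}X(z_1-z_2)(a\otimes b)\,.
\]
Thus \eqref{loc} becomes
\[
z_{12}^Ne^{z_2T}X(z_1-z_2)(a\otimes b)=z_{12}^Ne^{z_1T}X(z_2-z_1)P(a\otimes b)\,.
\]
For large $N$ both sides lie in $V[\![z_1,z_2]\!]$, and we may set $z_2=0$.
\end{proof}

Let $\mathcal R=V[\![z_1,z_2]\!][z_1^{-1},z_2^{-1},z_{12}^{-1}]$. We use the standard injective expansion maps $\iota_{z_1,z_2}$, $\iota_{z_2,z_1}$ and $\iota_{z_2,z_0}$ from $\mathcal R$ to $V(\!(z_1)\!)(\!(z_2)\!)$, $V(\!(z_2)\!)(\!(z_1)\!)$ and $V(\!(z_2)\!)(\!(z_0)\!)$, respectively. In the last one, $z_1=z_2+z_0$.

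\begin{proposition}[Associativity]\label{passoc}
For every logVA, there is a linear map $f(z_1,z_2)\colon V^{\otimes3}\to\mathcal R$ such that
\begin{align}
\iota_{z_1,z_2}f&=X(z_1)(I\otimes X(z_2))\,G(\N_{23},\N_{12};z_2/z_1)\,,\label{f1}\\
\iota_{z_2,z_1}f&=X(z_2)(I\otimes X(z_1))\,G(\N_{23},\N_{12};z_1/z_2)\,P_{12}\,,\label{f2}\\
\iota_{z_2,z_0}f&=X(z_2)(X(z_0)\otimes I)\,G(\N_{12},\N_{13};-z_0/z_2)\,.\label{f3}
\end{align}
\end{proposition}

\begin{proof}
The common value of the two sides of \eqref{loc} lies in $V[\![z_1,z_2]\!][z_1^{-1},z_2^{-1}]$. Dividing it by $z_{12}^N$ defines $fv$, and \eqref{f1} and \eqref{f2} hold.

Put $x=z_2/z_1$. We apply Proposition \ref{pskew} to $X(z_2)$, then \eqref{conj} and \eqref{hex2}, and finally Lemma \ref{lG}(3):
\begin{align*}
F(z_1,z_2)&=X(z_1)\bigl(I\otimes e^{z_2T}X(-z_2)\bigr)\,G(\N_{23},\N_{13};x)\,P_{23}\\
&=e^{z_2T}X(z_{12})(I\otimes X(-z_2))\,(1-x)^{-\N_{12}-\N_{13}}G(\N_{23},\N_{13};x)\,P_{23}\\
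&=e^{z_2T}X(z_{12})(I\otimes X(-z_2))\,G(\N_{23},\N_{12};-z_2/z_{12})\,P_{23}\,.
\end{align*}
The last expression is $e^{z_2T}F(z_{12},-z_2)P_{23}$, with powers of $z_{12}$ expanded in non-negative powers of $z_2$. The substitution $(z_1,z_2)\mapsto(z_{12},-z_2)$ and the operator $e^{z_2T}$ preserve $\mathcal R$ and commute with $\iota_{z_1,z_2}$. Therefore
\[
f(z_2+z_0,z_2)=e^{z_2T}f(z_0,-z_2)P_{23}\,.
\]
Expanding the right-hand side by \eqref{f2}, and writing $\tau=P_{12}P_{23}$, we get
\[
\iota_{z_2,z_0}f=e^{z_2T}X(-z_2)(I\otimes X(z_0))\,G(\N_{23},\N_{12};-z_0/z_2)\,\tau\,.
\]
Since $\tau(a\otimes b\otimes c)=c\otimes a\otimes b$, we have
\begin{equation}\label{tau}
\N_{23}\tau=\tau\N_{12}\,,\qquad\N_{12}\tau=\tau\N_{13}\,,\qquad(I\otimes X(z_0))\tau=P(X(z_0)\otimes I)\,.
\end{equation}
One more application of Proposition \ref{pskew} gives \eqref{f3}.
\end{proof}

\subsection{Borcherds identity}

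\begin{theorem}[Borcherds identity]\label{tbor}
Let $\N$ be a non-resonant braiding map on $V$, and let $\vac$, $T$, $X(z)$ satisfy the vacuum, covariance and hexagon axioms. Then the locality axiom holds if and only if \eqref{borcherds} holds on $V^{\otimes3}$ for all $k,m,n\in\ZZ$.
\end{theorem}

\begin{proof}
On a given block, $\mu_{(j)}\otimes I$ and $I\otimes\mu_{(j)}$ vanish for $j\gg0$. Hence the sums in \eqref{borcherds} are finite on each vector.

Assume locality. Every homogeneous component of an element $h\in\mathcal R$ is a rational function of $z_1$ with poles only at $0$, $z_2$ and $\infty$. So the residue theorem gives
\[
\Res_{z_1}\iota_{z_1,z_2}h-\Res_{z_1}\iota_{z_2,z_1}h=\Res_{z_0}\iota_{z_2,z_0}h\,.
\]
We apply this to the values of $z_1^mz_2^kz_{12}^nf$. By Proposition \ref{passoc} and Lemma \ref{lG}(1), its three expansions are
\begin{gather*}
z_1^{m+n}z_2^k\,X(z_1)(I\otimes X(z_2))\,G(\N_{23},n+\N_{12};z_2/z_1)\,,\\
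(-1)^nz_1^mz_2^{n+k}\,X(z_2)(I\otimes X(z_1))\,G(\N_{23},n+\N_{12};z_1/z_2)\,P_{12}\,,\\
z_0^nz_2^{m+k}\,X(z_2)(X(z_0)\otimes I)\,G(\N_{12},m+\N_{13};-z_0/z_2)\,.
\end{gather*}
Taking also the residue in $z_2$, we obtain the three sums in \eqref{borcherds}.

Conversely, let $v$ lie in a block $D$, and choose $N\ge0$ with $(\mu_{(N+j)}\otimes I)D=0$ for all $j\ge0$. For $n=N$, the right-hand side of \eqref{borcherds} vanishes on $v$. The left-hand side is the coefficient of $z_1^{-m-1}z_2^{-k-1}$ in the difference of the two sides of \eqref{loc}. Hence \eqref{loc} holds.
\end{proof}

\begin{remark}\label{rphase}
In \cite{BV3}, the transposition $P$ in the locality axiom and in the Borcherds identity is multiplied by the phase $(-1)^{\N^{(s)}}$, where $\N^{(s)}$ is the semisimple part of the abelian braiding map. This phase is a bicharacter of a grading of $V$, which is preserved by the components of $\N$ and respected by the products. Our proofs use only that the transpositions permute the operators $\N_{ij}$, together with the last identity in \eqref{tau}. These facts remain true with the phase, so the proofs also apply with that convention. In the rest of the paper there is no phase, as in \cite{BV1}.
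\end{remark}

Let $\g$ be as in Section \ref{slie}. A \emph{$\g$-logVA} is a logVA with an action of $\g$ such that $\N=\Omega$ and all $\mu_{(n)}$ are $\g$-homomorphisms. Then $\g\vac=0$, and $T$ commutes with $\g$ because $Ta=a_{(-2)}\vac$. Equivariance of the products implies the hexagon axiom, and it is equivalent to that axiom when $\g$ is the span of the components of $\N$. So every logVA with $\N\in\End(V)\otimes\End(V)$ is a $\g$-logVA for some $\g$.

\begin{corollary}\label{cuniform}
Let $V$ be a $\g$-logVA on which $\g$ acts locally finitely. Then, for $v=a\otimes b\otimes c$, the integer $N$ in \eqref{loc} can be chosen independently of $c$.
\end{corollary}

\begin{proof}
Take a finite-dimensional submodule $M$ containing $a$ and $b$. In the last paragraph of the proof of Theorem \ref{tbor}, replace $D$ with $M\otimes M\otimes V$.
\end{proof}

\section{Relation to ordinary vertex algebras}\label{s4}

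We now fix $\g$ as in Section \ref{slie}. We will lift the fields $X(a,z)$ to a module over the affinization of $\g$, where locality in the sense of \eqref{loc} becomes ordinary locality. This leads to the Existence Theorem and to the equivalence of categories.

\subsection{Induced modules}

The form $\kappa(u,v)=(u-Cu|v)$ on $\g$ is supersymmetric and invariant. Let $\gh$ be the affine Lie superalgebra with brackets
\[
[u_m,v_n]=[u,v]_{m+n}+m\delta_{m,-n}\,\kappa(u,v)K\,.
\]
The central element $K$ acts as $I$ unless stated otherwise. Denote by $\gh_\pm$ the span of all $u_m$ with $\pm m>0$. We grade $\U(\gh_\pm)$ by giving $u_m$ degree $|m|$.

In the universal affine vertex algebra $V^\kappa(\g)$, consider the Sugawara vector $\om_\g=\frac12\sum_i(\phi_i)_{-1}(\phi^i)_{-1}\vac$. The usual computation (cf.\ \cite{K}) gives $u_m\om_\g=0$ for $m=0$ and $m\ge2$, while
\[
u_1\om_\g=(Cu)_{-1}\vac+(u-Cu)_{-1}\vac=u_{-1}\vac\,.
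\]
Hence the modes $L^\g_n$ of $\om_\g$ satisfy $[L^\g_n,u_m]=-mu_{m+n}$. We will use
\begin{equation}\label{sug}
L^\g_{-1}=\sum_{m\ge0}\sum_i(\phi_i)_{-m-1}(\phi^i)_m\,,\qquad
L^\g_0=C+\sum_{m\ge1}\sum_i(\phi_i)_{-m}(\phi^i)_m\,.
\end{equation}

For a $\g$-module $M$, let $\Ind M=\U(\gh_-)\otimes M$ be the induced $\gh$-module, in which $\gh_+M=0$. It is graded by $\Ind_jM=\U(\gh_-)_j\otimes M$. We denote by $\pi\colon\Ind M\to M$ the projection to degree $0$; its kernel is $\gh_-\Ind M$. A $\gh$-module $W$ is called \emph{smooth} if each of its vectors is annihilated by $\U(\gh_+)_j$ for $j\gg0$. Its \emph{vacuum space} is the $\g$-module
\[
W^+=\{w\in W\,|\,\gh_+w=0\}\,.
\]
In a smooth module, every nonzero $\gh_+$-submodule contains a nonzero vector of $W^+$.

\begin{lemma}\label{lind}
{\rm(1)} If $M$ satisfies {\rm(G)}, then $(\Ind M)^+=M$, and $w\mapsto(p\mapsto\pi(pw))$ is an isomorphism $\Ind_jM\to\Hom(\U(\gh_+)_j,M)$ for every $j$.

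{\rm(2)} If $W$ is smooth and $W^+$ satisfies {\rm(G)}, then the natural map $\Ind W^+\to W$ is an isomorphism.
\end{lemma}

\begin{proof}
(1) We may assume that $\dim M<\infty$. On $\Ind_jM$ we have $L^\g_0=j+I\otimes C$, while $L^\g_0=C$ on vectors annihilated by $\gh_+$. Such a vector in $\Ind_jM$ therefore satisfies $(C-I\otimes C)w=jw$. The $\g$-module $\U(\gh_-)_j$ embeds in a direct sum of tensor powers of $\g$, so (G) forces $w=0$ if $j>0$. Thus $(\Ind M)^+=M$. The set of $w$ with $\pi(\U(\gh_+)w)=0$ is a $\gh_+$-submodule meeting $M$ trivially, so it is zero. The stated map is then injective, and the dimensions agree.

(2) Put $M=W^+$. The kernel of $\Ind M\to W$ meets $M$ trivially, so it is zero. Extend $\pi$ to an even linear map $\pi'\colon W\to M$, and consider
\[
W\to\bigoplus_j\Hom(\U(\gh_+)_j,M)\,,\qquad w\mapsto(p\mapsto\pi'(pw))\,.
\]
Its kernel is a $\gh_+$-submodule meeting $M$ trivially, so the map is injective. By (1), its restriction to $\Ind M$ is already surjective. Hence $W=\Ind M$.
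\end{proof}

\subsection{Primary fields}

Let $U,M,M'$ be $\g$-modules. Consider series $\Psi(a_1,\dots,a_r)$ in $z_1^{\pm1},\dots,z_r^{\pm1}$ with coefficients in $\Hom(\Ind M,\Ind M')$, depending multilinearly on $a_1,\dots,a_r\in U$. We call $\Psi$ \emph{primary} if
\begin{equation}\label{primary}
[u_m,\Psi(a_1,\dots,a_r)]=\sum_{i=1}^rz_i^m\,\Psi(a_1,\dots,ua_i,\dots,a_r)\,,\qquad u\in\g\,,\;m\in\ZZ\,.
\end{equation}
The \emph{top} of $\Psi$ is the restriction of $\pi\Psi$ to $M$.

Let $\sigma\colon\U(\gh_-)\to\U(\g)$ be the anti-homomorphism with $\sigma(u_{-m})=-u$, and define
\[
\lambda\colon U\otimes\Ind M\to U\otimes M\,,\qquad\lambda(a\otimes pc)=\sigma(p)a\otimes c\,,
\]
for $p\in\U(\gh_-)$ and $c\in M$. This is a $\g$-homomorphism, natural in $U$ and $M$, and
\begin{equation}\label{lambda}
\lambda(I\otimes u_{-m})=-\lambda(u\otimes I)\,,\qquad m\ge1\,.
\end{equation}

\begin{lemma}\label{lprim}
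{\rm(1)} If $M'$ satisfies {\rm(G)}, then a primary $\Psi$ is determined by its top.

{\rm(2)} If $M'=U\otimes M$ satisfies {\rm(G)}, then there is a primary
\[
\Phi(z)\colon U\otimes\Ind M\to(\Ind M')(\!(z)\!)
\]
whose top is the identity. Its component from $U\otimes\Ind_dM$ to $\Ind_jM'$ is $z^{j-d}$ times a constant map, and for $j=0$ this map is $\lambda$.
\end{lemma}

\begin{proof}
(1) Suppose that the top is zero. Since $\pi u_{-m}=0$ for $m\ge1$, relation \eqref{primary} and induction on the degree give $\pi\Psi=0$ on all of $\Ind M$. Using \eqref{primary} again, we get $\pi p\Psi=0$ for all $p\in\U(\gh_+)$. By Lemma \ref{lind}(1), $\Psi=0$.

(2) Make $U$ a $\gh$-module by letting every $u_m$ act as $u$ and $K$ as $0$. Make $M'$ a module over $\mathfrak p=\gh_-\oplus\g\oplus\CC K$ by letting $\gh_-$ act trivially. By \eqref{lambda}, $\lambda$ is a $\mathfrak p$-homomorphism. By Frobenius reciprocity, it lifts to a $\gh$-homomorphism from $U\otimes\Ind M$ to the coinduced module
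\[
\Hom_{\mathfrak p}(\U(\gh),M')=\Hom(\U(\gh_+),M')\,.
\]
Lemma \ref{lind}(1) identifies this module with $\prod_j\Ind_jM'$. Multiplying the component from degree $d$ to degree $j$ by $z^{j-d}$ turns $\gh$-equivariance into \eqref{primary}.
\end{proof}

By (1), the map $\Phi(z)$ is compatible with passing to submodules of $U$ and $M$.

Now let $U$ and $V$ be $\g$-modules such that $U\oplus V$ is generic; this includes the case of a generic $V$ and $U=V$. Let $X(z)\colon U\otimes V\to V(\!(z)\!)$ be even and $\g$-equivariant, with coefficients $\mu_{(n)}$. Using the braiding map $\N=\Omega$ of $U\oplus V$, we define $F(z_1,z_2)$ on $U\otimes U\otimes V$ by \eqref{F}. The \emph{lift} of $X(z)$ is
\begin{equation}\label{lift}
\Y(z)=\sum_{n\in\ZZ}z^{-n-1}\Ind(\mu_{(n)})\,\Phi(z)\colon U\otimes\Ind V\to(\Ind V)(\!(z)\!)\,.
\end{equation}
It takes values in Laurent series because, on the tensor product of two finite-dimensional submodules, $\mu_{(n)}=0$ for $n\gg0$. It is primary and its top is $X(z)$. We write $\Y(a,z)w=\Y(z)(a\otimes w)$.

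\begin{lemma}\label{llift}
{\rm(1)} Let $T$ be an even $\g$-endomorphism of $V$, and put $\d=\Ind(T)+L^\g_{-1}$. Then $[\d,\Y(a,z)]=\d_z\Y(a,z)$ for all $a\in U$ if and only if $X(z)$ satisfies the covariance axiom on $U\otimes V$.

{\rm(2)} On $U\otimes U\otimes V$, we have $\pi\,\Y(z_1)(I\otimes\Y(z_2))=F(z_1,z_2)$.
\end{lemma}

\begin{proof}
(1) Since $[\d,u_m]=-mu_{m-1}$, the difference $[\d,\Y(a,z)]-\d_z\Y(a,z)$ is primary. By \eqref{sug}, we have $\pi\d=T\pi$ and, for $c\in V$,
\[
\pi\Y(a,z)L^\g_{-1}c=\sum_i\pi\Y(a,z)(\phi_i)_{-1}\phi^ic=-z^{-1}X(z)\N(a\otimes c)\,.
\]
So the top of the difference is $TX(z)-X(z)(I\otimes T)+z^{-1}X(z)\N-\d_zX(z)$. The claim follows from Lemma \ref{lprim}(1).

(2) Take finite-dimensional submodules $M_1,M_2\subset U$ and $M_3\subset V$, and put $M=M_2\otimes M_3$, $D=M_1\otimes M$. On $M$ we have $\Phi(z)=\sum_{j\ge0}z^j\Phi_j$, where the $\Phi_j\colon M\to\Ind_jM$ are $\g$-homomorphisms and $\Phi_0=I$. By Lemma \ref{lprim}(2) and the naturality of $\lambda$, we have on $D$
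\[
\pi\,\Y(z_1)(I\otimes\Y(z_2))=X(z_1)(I\otimes X(z_2))\sum_{j\ge0}(z_2/z_1)^jH_j\,,\qquad H_j=\lambda(I\otimes\Phi_j)\,.
\]
Since $\sigma$ and $\Phi_j$ are $\g$-equivariant, $H_j$ lies in the algebra $\E_D$ of Lemma \ref{lgeneric}.

By \eqref{primary}, $u_m\Phi_j=\Phi_{j-m}(u\otimes I)$ for $m\ge1$, where $\Phi_i=0$ for $i<0$. We compute $L^\g_0\Phi_j$ once from $L^\g_0=j+I\otimes C$ and once from \eqref{sug}:
\[
(j+I\otimes C)\Phi_j=\Phi_jC+\sum_{m=1}^j\sum_i(\phi_i)_{-m}\Phi_{j-m}(\phi^i\otimes I)\,.
\]
Tensoring with $M_1$, applying $\lambda$ and using \eqref{lambda}, we find
\[
(j+C_{23})H_j=H_jC_{23}-\sum_{m=1}^jH_{j-m}\N_{12}\,.
\]
This is \eqref{kzC}. Hence $\sum_jH_jx^j=G(\N_{23},\N_{12};x)$ by Lemma \ref{lgeneric}.
\end{proof}

\subsection{Existence Theorem and equivalence of categories}

Let $\mathcal W_\g$ be the category of ordinary vertex algebras $W$, equipped with a homomorphism $V^\kappa(\g)\to W$, such that the $\gh$-module $W$ is smooth and $W^+$ is generic. Its morphisms are the vertex algebra homomorphisms compatible with the maps from $V^\kappa(\g)$. We denote the state-field correspondence of $W$ by $Y_W$ and its translation operator by $\d$. By Lemma \ref{lind}(2), $W=\Ind W^+$, so we have the projection $\pi\colon W\to W^+$.

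\begin{proposition}\label{pvac}
For $W\in\mathcal W_\g$, the space $V=W^+$ is a $\g$-logVA with the same vacuum vector and
\[
X(a,z)b=\pi\,Y_W(a,z)b\,,\qquad T=(\d-L^\g_{-1})\big|_V\,.
\]
\end{proposition}

\begin{proof}
The braiding map is non-resonant by Lemma \ref{lgeneric}. The operator $\d-L^\g_{-1}$ commutes with $\gh$, so it preserves $V$ and equals $\Ind(T)$. The vacuum axiom and the $\g$-equivariance of $X(z)$ are inherited from $W$. By the commutator formula in $W$, the fields $Y_W(a,z)$ with $a\in V$ are primary. By Lemma \ref{lprim}(1), they coincide with the lift of $X(z)$. Covariance and locality now follow from Lemma \ref{llift}.
\end{proof}

We will use Kac's Existence Theorem in the following form \cite[Theorem 1.5]{DK}. Let $W$ be a superspace with an even vector $\vac$ and an even operator $\d$ such that $\d\vac=0$. Suppose we are given a family of pairwise local fields $a(z)$ with $[\d,a(z)]=\d_za(z)$, whose modes generate $W$ from $\vac$. Then $a(z)\vac\in W[\![z]\!]$, and there is a unique vertex algebra structure on $W$, with vacuum $\vac$ and translation operator $\d$, in which $a(z)$ is the field of the vector $a(z)\vac|_{z=0}$.

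\begin{theorem}[Existence Theorem]\label{texist}
Let $U$ and $V$ be $\g$-modules with $U\oplus V$ generic. Let $\vac\in V$ be an even $\g$-invariant vector, and $T$ an even $\g$-endomorphism of $V$ with $T\vac=0$. Suppose that an even $\g$-equivariant map $X(z)\colon U\otimes V\to V(\!(z)\!)$ has the following properties.
\begin{enumerate}
\item The covariance axiom holds on $U\otimes V$.
\item For all $a,b\in U$, there is $N$ such that \eqref{loc} holds for all $v\in a\otimes b\otimes V$.
\item The vectors $a^1_{(n_1)}\cdots a^r_{(n_r)}\vac$, with $r\ge0$, $a^i\in U$ and $n_i\in\ZZ$, span $V$.
\end{enumerate}
Then $X(a,z)\vac\in V[\![z]\!]$ for $a\in U$. There is a unique $\g$-logVA structure on $V$, with vacuum $\vac$ and translation operator $T$, in which $X(a,z)$ is the field of the vector $X(a,z)\vac|_{z=0}$. This logVA is the vacuum space of an object of $\mathcal W_\g$.
\end{theorem}

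\begin{proof}
Let $W=\Ind V$ and $\d=\Ind(T)+L^\g_{-1}$, so that $\d\vac=0$. Consider the currents $u(z)=\sum_mu_mz^{-m-1}$ for $u\in\g$, and the lifted fields $\Y(a,z)$ for $a\in U$. We check the hypotheses of Kac's theorem for this family.

Translation covariance follows from $[\d,u_m]=-mu_{m-1}$ and Lemma \ref{llift}(1). The currents are pairwise local, and \eqref{primary} gives $z_{12}[u(z_1),\Y(a,z_2)]=0$. Given a finite-dimensional submodule $M\subset U$, choose one $N$ in (2) for all $a,b\in M$. Then
\[
\Psi(a,b)=z_{12}^N\,[\Y(a,z_1),\Y(b,z_2)]\,,\qquad a,b\in M\,,
\]
is primary, and its top is zero by Lemma \ref{llift}(2). By Lemma \ref{lprim}(1), $\Psi=0$. So all our fields are pairwise local.

Let $W'\subset W$ be the subspace generated from $\vac$ by their modes. It is a smooth $\gh$-module with vacuum space $V'=W'\cap V$. By Lemma \ref{lind}(2), $W'=\Ind V'$, and hence $\pi W'=V'$. Therefore $V'$ is preserved by the modes of $X(a,z)=\pi\Y(a,z)|_V$. By (3), $V'=V$, so $W'=W$.

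Kac's theorem now makes $W$ a vertex algebra, and the currents make it an object of $\mathcal W_\g$ with $W^+=V$. Let $\bar a=\Y(a,z)\vac|_{z=0}$. For $m\ge1$, we have $u_m\Y(a,z)\vac=z^m\Y(ua,z)\vac\in zW[\![z]\!]$, so $\bar a\in V$. Applying $\pi$, we get $X(a,z)\vac\in\bar a+zV[\![z]\!]$. In the logVA given by Proposition \ref{pvac}, the field of $\bar a$ is $\pi\Y(a,z)|_V=X(a,z)$, as required.

For uniqueness, let $X'(z)\colon V\otimes V\to V(\!(z)\!)$ be another such structure. By Corollary \ref{cuniform}, it satisfies (1)--(3) with $U=V$. The construction above gives a vertex algebra structure on $W$ whose vacuum space is $(V,X')$. Its fields include the currents and, by Lemma \ref{lprim}(1), the fields $\Y(a,z)$. By the uniqueness in Kac's theorem, it is the structure already constructed.
\end{proof}

\begin{theorem}[Equivalence Theorem]\label{tequiv}
The functor $W\mapsto W^+$ is an equivalence from $\mathcal W_\g$ to the category of generic $\g$-logVAs, whose morphisms are the even $\g$-homomorphisms preserving $\vac$ and all products $\mu_{(n)}$.
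\end{theorem}

\begin{proof}
Every generic $\g$-logVA is a vacuum space, by Corollary \ref{cuniform} and Theorem \ref{texist} with $U=V$.

A morphism $W_1\to W_2$ in $\mathcal W_\g$ is a $\gh$-homomorphism, so it equals $\Ind(\rho)$ for its restriction $\rho\colon W_1^+\to W_2^+$. In particular, it commutes with $\pi$, and $\rho$ is a morphism of $\g$-logVAs.

Conversely, let $\rho$ be such a morphism. The identity
\[
\Ind(\rho)\,Y_{W_1}(w,z)=Y_{W_2}(\Ind(\rho)w,z)\Ind(\rho)
\]
holds for $w=u_{-1}\vac$. It holds for $w\in W_1^+$ by Lemma \ref{lprim}(1), since both sides are primary with the same top. The vectors $w$ for which it holds form a vertex subalgebra, which must be all of $W_1$. So $\Ind(\rho)$ is a morphism in $\mathcal W_\g$.
\end{proof}

For abelian $\g$, we have $\kappa=(\cdot|\cdot)$, and $V^\kappa(\g)$ is a tensor product of free bosons and symplectic fermions. In view of Remark \ref{rcompare}, we obtain the following.

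\begin{corollary}
Let $V$ be a logVA in the sense of \cite{BV1}, and suppose that the span $\g$ of the components of its braiding map acts locally finitely. Then $V$ is the vacuum space of free bosons and symplectic fermions in an ordinary vertex algebra $W\in\mathcal W_\g$, which is unique up to isomorphism.
\end{corollary}

\section{Examples}\label{s5}

We give a family of logVAs with non-abelian braiding, in which a dilogarithm can be seen explicitly, and then treat the theory of Gurarie and Ludwig. In both cases, the vertex algebra $W$ is $\ZZ_+$-graded with finite-dimensional components, and the currents have weight $1$. So $W$ is smooth and $\g$ acts locally finitely.

\subsection{A logVA with a dilogarithm}\label{sdilog}

Let $\g$ be nilpotent, or simple with an irrational form as in Section \ref{slie}, and let $M$ be a finite-dimensional $\g$-module. Form the semidirect product $\g\ltimes M$ with $M$ abelian, and extend $\kappa$ to it by zero. Then $W=V^\kappa(\g\ltimes M)$ belongs to $\mathcal W_\g$, so $V=W^+$ is a logVA. It contains the symmetric algebra $S(M)$, spanned by the vectors $a_{-1}b_{-1}\cdots\vac$ with $a,b,\ldots\in M$.

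For example, take the nilpotent Lie algebra that appears in \cite{AH}. It has a basis $e_i,f_i$ ($i=1,2,3$), where the $f_i$ are central and
\[
[e_i,e_j]=\sum_k\varepsilon_{ijk}f_k\,,\qquad(e_i|f_j)=\delta_{ij}\,,\qquad(e_i|e_j)=(f_i|f_j)=0\,.
\]
Then $\N=\sum_i(e_i\otimes f_i+f_i\otimes e_i)$, and
\[
Z=[\N_{23},\N_{12}]=\sum_{i,j,k}\varepsilon_{ijk}\,f_i\otimes f_j\otimes f_k
\]
commutes with all $\N_{ij}$. Since $x\d_x\Li_2(x)=-\log(1-x)$, the solution of \eqref{kz} is
\[
G(\N_{23},\N_{12};x)=(1-x)^{\N_{12}}\,e^{\Li_2(x)Z}\,.
\]
Let $M$ have a basis $w,x_i,y_i$ ($i=1,2,3$), with
\[
e_ix_j=f_iy_j=\delta_{ij}w\,,\qquad e_iy_k=\frac12\sum_j\varepsilon_{jik}x_j\,,
\]
and all other actions zero. The braiding map of $V$ is then locally nilpotent. For $v=y_1\otimes y_2\otimes y_3$, we find
\[
G(\N_{23},\N_{12};x)^{-1}v=v-\tfrac12\log(1-x)\,(w\otimes x_3-x_3\otimes w)\otimes y_3-\Li_2(x)\,w\otimes w\otimes w\,.
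\]
By Lemma \ref{llift}(2), for $a,b,c\in M$ the component of $F(z_1,z_2)(a\otimes b\otimes c)$ of total degree $0$ in $z_1,z_2$ is $abc\in S^3M$. Therefore, the component of total degree $0$ of $X(y_1,z_1)X(y_2,z_2)y_3$ is
\[
y_1y_2y_3-\Li_2(z_2/z_1)\,w^3\,.
\]
In a logVA in the sense of \cite{BV1}, such a component has coefficients in $\CC(x)[\log(1-x)]$ with $x=z_2/z_1$, by \eqref{f1} and Lemma \ref{lG}(2). This ring does not contain $\Li_2(x)$. So no choice of braiding map makes the products on $V$ into a logVA of that kind.

\subsection{The Gurarie--Ludwig algebra}

In this subsection, all logVAs are logVAs in the sense of \cite{BV1}. Let $\be,\theta\in\CC$. Consider a logVA $V$ with odd derivations $\eta,\bar\eta$ such that
\[
\eta^2=\bar\eta^2=\eta\bar\eta+\bar\eta\eta=0\,,\qquad\N=\tfrac12(\bar\eta\otimes\eta-\eta\otimes\bar\eta)\,.
\]
We say that even vectors $\om,\ell$ and odd vectors $\xi,\bar\xi$ form a \emph{$(\be,\theta)$-multiplet} if
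\begin{equation}\label{eta}
\eta\ell=-2\xi\,,\qquad\bar\eta\ell=2\bar\xi\,,\qquad\bar\eta\xi=\eta\bar\xi=\om\,,
\end{equation}
and the following relations hold, where $\sim$ means equality of the terms with negative powers of $z$:
\begin{equation}\label{gl}
\begin{aligned}
X(\om,z)a&\sim\frac{2a}{z^2}+\frac{Ta}z\qquad(a=\om,\xi,\bar\xi)\,,\\
X(\om,z)\ell&\sim\frac{\be\vac}{z^4}+\frac{2\ell+\om}{z^2}+\frac{T\ell}z\,,\\
X(\ell,z)a&\sim\frac a{2z^2}+\frac{3Ta}{4z}\,,\qquad X(a,z)a\sim0\qquad(a=\xi,\bar\xi)\,,\\
X(\xi,z)\bar\xi&\sim\frac{\be\vac}{2z^4}+\Bigl(\frac1{z^2}+\frac T{2z}\Bigr)\Bigl(\ell+\frac\om4\Bigr)\,,\\
X(\ell,z)\ell&\sim\Bigl(\frac1{z^2}+\frac T{2z}\Bigr)(\ell+\theta\om)\,.
\end{aligned}
\end{equation}
The logVA of \cite[Section 4.4]{BV1} is generated by a $(\be,0)$-multiplet. Conformal invariance alone leaves a parameter such as $\theta$ undetermined; see \cite{N}.

\begin{theorem}\label{tgl}
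Let $\be\in\CC$ and $\theta_\be=\frac{15}8-\frac\be3$.
\begin{enumerate}
\item If $\theta\ne\theta_\be$, then every $(\be,\theta)$-multiplet is zero, and $\be\vac=0$. In particular, the logVA of \cite[Section 4.4]{BV1} is zero for $\be\notin\{0,45/8\}$, and is spanned by $\vac$ for $\be=0$.
\item There is a conformal logVA $V_\be$ of central charge $0$ with a $(\be,\theta_\be)$-multiplet, where $\om$ is the conformal vector. The ordered monomials in $\om_{(n)},\ell_{(n)},\xi_{(n)},\bar\xi_{(n)}$ $(n\le-1)$ with no repeated odd factor, applied to $\vac$, form a basis of $V_\be$.
\end{enumerate}
\end{theorem}

We will use the following form of covariance in terms of modes \cite[Section 3.1]{BV1}:
\begin{equation}\label{modes}
T\mu_{(n)}-\mu_{(n)}(I\otimes T)=\mu_{(n)}(T\otimes I)=-\mu_{(n-1)}(n+\N)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tgl}{\rm(1)}]
From \eqref{eta}, we get
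\[
\N(\ell\otimes\ell)=2\xi\otimes\bar\xi-2\bar\xi\otimes\xi\,,\qquad\N^2(\ell\otimes\ell)=-2\om\otimes\om\,,\qquad\N(\ell\otimes\xi)=\xi\otimes\om\,,
\]
and $\N(V\otimes\om)=0$. Skew-symmetry gives
\begin{gather*}
\bar\xi_{(1)}\xi=-\ell-\tfrac14\om\,,\qquad\bar\xi_{(2)}\xi=0\,,\qquad\bar\xi_{(3)}\xi=-\tfrac\be2\vac\,,\\
\xi_{(1)}\om=2\xi\,,\qquad\xi_{(1)}\ell=\tfrac12\xi\,,\qquad\xi_{(j)}\ell=\bar\xi_{(j+2)}\xi=0\quad(j\ge2)\,.
\end{gather*}
By \eqref{modes}, we have $\ell_{(2)}T\xi=-(T\ell)_{(2)}\xi=3\xi$ and $(T\om)_{(2)}\xi=-4\xi$.

We apply \eqref{borcherds} with $m=2$ and $k=n=0$ to $\ell\otimes\ell\otimes\xi$. For $j\ge1$, the term of $(-1)^j\binom{\N_{12}}j$ linear in $\N_{12}$ is $-\N_{12}/j$. Quadratic terms occur only for $j\ge2$, and they do not contribute because $\om_{(i)}\xi=0$ for $i\ge2$. So the first sum equals
\[
\tfrac34\ell_{(2)}T\xi-2\xi_{(1)}\bar\xi_{(1)}\xi-\tfrac23\xi_{(-1)}\bar\xi_{(3)}\xi=\bigl(\tfrac94+2+\tfrac\be3\bigr)\xi\,,
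\]
and the second sum equals $-2\xi_{(-1)}\bar\xi_{(3)}\xi=\be\xi$. On the right-hand side only $j=0,1$ contribute, and they give
\[
\tfrac12(T\ell+\theta T\om)_{(2)}\xi+2(\ell+\theta\om)_{(1)}\xi+(\xi_{(1)}\ell)_{(1)}\om=\bigl(\tfrac12+2\theta\bigr)\xi\,.
\]
Hence $(\theta-\theta_\be)\xi=0$. If $\theta\ne\theta_\be$, then $\xi=0$. It follows in turn that $\om=\bar\eta\xi$, $\ell=\xi_{(1)}\bar\xi-\om/4$, $\bar\xi=\frac12\bar\eta\ell$ and $\be\vac=2\xi_{(3)}\bar\xi$ all vanish.
\end{proof}

For part (2), we recall the following from \cite[Section 2.3]{FRR}, writing $\om$ for the generator called $S$ there. Let $\mathsf k\ne0$ and $\nu=\mathsf k^2-\frac14$. The principal $W$-algebra $W^{\mathsf k}$ of $\mathfrak{psl}(2|2)$ is freely generated by odd vectors $\chi,\bar\chi$ of weight $1$, even vectors $\om,H$ of weight $2$, and odd vectors $\psi,\bar\psi$ of weight $2$. All coefficients in their OPEs are polynomials in $\mathsf k^2$.

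The vectors $\chi,\bar\chi$ are currents for the odd abelian Lie superalgebra $\g=\CC\chi\oplus\CC\bar\chi$ with $(\chi|\bar\chi)=2$. Thus
\[
\Omega=\tfrac12(\bar\chi\otimes\chi-\chi\otimes\bar\chi)\,,\qquad C=-\tfrac12\chi_0\bar\chi_0\,,\qquad\om_\g=-\tfrac12\chi_{-1}\bar\chi_{-1}\vac\,.
\]
The vector $\om$ is a Virasoro vector of central charge $0$, and $\om+\om_\g$ is the conformal vector of $W^{\mathsf k}$. The non-negative modes of the currents act on the generators of weight $2$ by
\begin{equation}\label{frr1}
\begin{gathered}
\chi_0H=\psi\,,\qquad\bar\chi_0H=\bar\psi\,,\qquad\chi_0\bar\psi=-\bar\chi_0\psi=\om\,,\\
\chi_1H=-3\nu\chi\,,\qquad\bar\chi_1H=-3\nu\bar\chi\,,
\end{gathered}
\end{equation}
and by zero otherwise. Write $a(z)$ for $Y_{W^{\mathsf k}}(a,z)$, and $\equiv$ for equality of singular parts modulo $\gh_-W^{\mathsf k}$. The remaining OPEs give
\begin{equation}\label{frr2}
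\begin{aligned}
\om(z)a&\equiv\frac{2a}{z^2}+\frac{\d a}z\,,\qquad H(z)a\equiv\frac{\d a}{4z}\,,\qquad a(z)a\equiv0\qquad(a=\psi,\bar\psi)\,,\\
\om(z)H&\equiv-\frac{3\nu\vac}{z^4}+\frac{2H+\frac12\om}{z^2}+\frac{\d H}z\,,\\
\psi(z)\bar\psi&\equiv\frac{3\nu\vac}{z^4}-\Bigl(\frac1{z^2}+\frac\d{2z}\Bigr)\Bigl(2H+\frac\om2\Bigr)\,,\\
H(z)H&\equiv-\frac{3(3\mathsf k^2-1)\nu\vac}{z^4}+\frac{7\mathsf k^2-1}2\Bigl(\frac1{z^2}+\frac\d{2z}\Bigr)\om\,.
\end{aligned}
\end{equation}

A vertex algebra $W^0$ with the same properties exists for $\mathsf k=0$. Indeed, the structure constants of $W^{\mathsf k}$ in its PBW basis are obtained from the OPEs by reordering modes. This procedure does not depend on $\mathsf k$, and it terminates because each commutator lowers the total weight of the generators involved. So the structure constants are polynomials in $\mathsf k^2$. The vertex algebra axioms and the properties above are polynomial identities among them, and they remain true at $\mathsf k=0$.

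\begin{proof}[Proof of Theorem \ref{tgl}{\rm(2)}]
Choose $\mathsf k$ with $\be=-6\nu$, and let $V_\be$ be the vacuum space of $W=W^{\mathsf k}$. By Proposition \ref{pvac}, it is a $\g$-logVA. With $\eta=\chi_0$ and $\bar\eta=\bar\chi_0$, its braiding map has the required form, and it is abelian and nilpotent. So $V_\be$ is a logVA in the sense of \cite{BV1}, by Remark \ref{rcompare}. The field $\om(z)$ commutes with $\gh$ and therefore restricts to $V_\be$. There $\om_{(0)}=\d-L^\g_{-1}=T$, and $\om_{(1)}$ preserves the finite-dimensional weight spaces. Hence $\om$ is a conformal vector of central charge $0$.

\smallskip
\emph{The multiplet.} By \eqref{frr1}, the vectors $\om$, $\psi$, $\bar\psi$ and $H'=H+3\nu\om_\g$ lie in $V_\be$. Moreover, $\pi H=H'$, $CH'=-\om/2$, and $C$ annihilates $\om,\psi,\bar\psi$. Recall that $\Ker\pi=\gh_-W$ and $\pi\d=T\pi$. For $v\in V_\be$, formulas \eqref{sug} and skew-symmetry in $W$ give
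\[
\om_\g(z)v\equiv\frac{Cv}{z^2}\,,\qquad v(z)\om_\g\equiv\frac{Cv}{z^2}+\frac{TCv}z\,.
\]
Also $\om_\g(z)\om_\g\equiv-z^{-4}\vac$, since $\om_\g$ has central charge $-2$. Consequently, the first three lines of \eqref{frr2} hold for the fields $X(a,z)$ of $V_\be$, with $H'$, $T$ and $\sim$ in place of $H$, $\d$ and $\equiv$. For the last line, we use
\[
H'(z)H'=H(z)H+3\nu\bigl(\om_\g(z)H'+H'(z)\om_\g\bigr)-9\nu^2\om_\g(z)\om_\g
\]
to obtain
\[
X(H',z)H'\sim\frac{3\nu\vac}{4z^4}+\Bigl(\frac{\mathsf k^2}2+\frac14\Bigr)\Bigl(\frac1{z^2}+\frac T{2z}\Bigr)\om\,.
\]
Now set
\[
\ell=2H'+\tfrac14\om\,,\qquad\xi=-\psi\,,\qquad\bar\xi=\bar\psi\,.
\]
Then \eqref{eta} and the first four lines of \eqref{gl} follow by substitution. Using skew-symmetry for $X(H',z)\om$, we find $\ell_{(3)}\ell=(3\nu-3\nu)\vac=0$. We also find $\ell_{(j)}\ell=0$ for all other $j\ge2$, and
\[
\ell_{(1)}\ell=(2\mathsf k^2+1)\om+\bigl(2H'+\tfrac12\om\bigr)+\tfrac18\om=\ell+\bigl(2\mathsf k^2+\tfrac{11}8\bigr)\om=\ell+\theta_\be\,\om\,.
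\]
Finally, $\ell_{(0)}\ell=\frac12T(\ell_{(1)}\ell)$ by skew-symmetry. So we have a $(\be,\theta_\be)$-multiplet.

\smallskip
\emph{The basis.} Let $U$ be the span of $\om,\ell,\xi,\bar\xi$, and let $V'\subset V_\be$ be the subspace generated from $\vac$ by their modes. It is a $\g$-submodule. By \eqref{lift}, $\Ind V'$ is preserved by the currents and by the fields $a(z)$, $a\in U$. These generate $W$, so $V'=V_\be$.

Assign the degrees $2,3,3,4$ to $\om,\xi,\bar\xi,\ell$ and to their modes. Let $F^p\subset V_\be$ be the span of all monomials of total degree at most $p$ applied to $\vac$. By \eqref{eta}, $\eta$ and $\bar\eta$ lower the degree. We claim that, for any two of the four generators,
\begin{equation}\label{filt}
[a_{(m)},b_{(k)}]\,F^p\subset F^{p+\deg a+\deg b-1}\,.
\end{equation}
To see this, take $n=0$ in \eqref{borcherds}. The terms with $j=0$ on the left form the commutator. The other terms on the left contain a factor $\N_{12}$, which lowers the degree. By \eqref{gl}, skew-symmetry and \eqref{modes}, each term on the right involves at most one mode of a generator, together with $\eta$ and $\bar\eta$. That mode has degree at most $4$, and it has degree $2$ if $a=b=\om$. This proves \eqref{filt}.

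Since $a_{(n)}\vac=0$ for $n\ge0$, induction on $p$ using \eqref{filt} shows that the ordered monomials in the statement span $V_\be$. On the other hand, $W=\U(\gh_-)\otimes V_\be$ is freely generated by two odd vectors of weight $1$ and by two even and two odd vectors of weight $2$. So the graded dimension of $V_\be$ is
\[
\prod_{n\ge2}\frac{(1+q^n)^2}{(1-q^n)^2}\,.
\]
This series also counts the ordered monomials by weight. Hence they form a basis.
\end{proof}

Part (1) does not use the $W$-algebra, so the two parts of the proof arrive at the value $\theta_\be$ independently.

\end{document}
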